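\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[Shocks and the density lower bound]{Shock waves break the optimal density lower bound in nonisentropic gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For classical solutions of the one-dimensional compressible Euler equations, the density is at least $C/(1+t)$, where $C$ depends only on the size of the data. We prove, for every $\gamma>1$, that this estimate fails by a power of $t$ once shocks form. The counterexamples are exact piecewise smooth entropy solutions with two shocks, and their initial data are isentropic and Lipschitz.
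\end{abstract}
\maketitle

2020\textit{\ Mathematics Subject Classification:} 76N15, 35L65, 35L67.

\section{Introduction}

In Lagrangian coordinates, the one-dimensional flow of an inviscid gas is governed by
\beq\label{euler}
\tau_t-u_x=0,\qquad u_t+p_x=0,\qquad \big(\tfrac12u^2+e\big)_t+(up)_x=0 .
\eeq
Here $u$ is the velocity, $\rho=1/\tau$ the density, $p$ the pressure and $e$ the internal energy. We take the gas to be polytropic,
\[
p=Ke^{S/c_v}\tau^{-\gamma},\qquad e=\frac{p\tau}{\gamma-1},\qquad \gamma>1 .
\]
The entropy $S$ of a particle is constant while the flow is smooth, and increases when the particle crosses a shock.

System \eqref{euler} is not strictly hyperbolic at the vacuum, and this is one of the main obstacles to a BV theory for large data \cite{LS}. One therefore needs to know how fast the density can decay. Two interacting rarefactions make it decay like $1/t$ \cite[Section 82]{CF}. Without shocks nothing worse can happen. For isentropic flow, Lin \cite{Lin} proved this for rarefactive solutions, Chen, Pan and Zhu \cite{CPZ,CPZ2} obtained bounds that allow compression, and Chen \cite{C1} reached the order $1/(1+t)$ for all $\gamma>1$. For the full system, \cite{C1} gave the order $(1+t)^{-1-\delta}$ for every small $\delta>0$. Finally, Chen \cite{C2} proved that $C^1$ solutions satisfy
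\beq\label{chen}
\inf_x\rho(x,t)\ge \frac{C}{1+t},
\eeq
where $C>0$ depends only on the $C^1\cap L^\infty$ norm of $(u,\tau,\rho,S)(\cdot,0)$ and the total variation of $S(\cdot,0)$.

Both \cite{C1} and \cite{C2} point to a lower bound for solutions with shocks as the next goal, since that is what an existence theory needs. To our knowledge it has not been decided whether \eqref{chen} holds for such solutions. The negative results of \cite{BCZ1,BCZ2} concern the total variation of approximate solutions of the $p$-system.

We show that \eqref{chen} does not hold. By a \emph{piecewise smooth entropy solution} we mean a weak solution with $u,\rho^{\pm1},p^{\pm1}$ bounded, which is locally Lipschitz away from finitely many Lax shocks, contact discontinuities and their endpoints.

\begin{theorem}\label{thm1}
Let $\gamma>1$ and
\[
0<\delta<\frac{\gamma-1}{\gamma(2\gamma-1)} .
\]
There is a constant $C_0$ such that, for every sufficiently large $T$, system \eqref{euler} has a piecewise smooth entropy solution on $\R\times[0,T]$ with the following properties.
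\begin{itemize}
\item[(i)] The initial data are Lipschitz, have constant entropy, are constant for large positive and for large negative $x$, and satisfy
\[
\|(u,\tau,\rho,S)(\cdot,0)\|_{W^{1,\infty}}+\mathrm{TV}\,(u,\tau)(\cdot,0)\le C_0 .
\]
\item[(ii)] For all $x$ in some interval,
\[
\rho(x,T)\le T^{-1-\delta}.
\]
\end{itemize}
The solution has two shocks and two contact discontinuities.
\end{theorem}

Thus neither \eqref{chen} nor the almost optimal bound of \cite{C1} extends to entropy solutions, even if the total variation of the data is also bounded. The uniform upper bound on $|u|$ for classical solutions, due to Chen, Young and Zhang \cite{CYZ}, fails as well. The same solutions satisfy
\beq\label{ubig}
\sup|u|\ge c\,T^{\delta\gamma^2-(\gamma-1)/2},
\eeq
and this exponent is positive when $\delta$ is near the end of its range.

The data in Theorem \ref{thm1} depend on $T$, although they converge in $BV$ to one fixed rarefactive datum as $T\to\infty$. So the theorem disproves the a priori estimate, but it does not give a single global solution that decays faster than $1/t$. It does not decide whether a vacuum can form in finite time, and we do not claim that the range of $\delta$ is sharp. The mechanism uses the entropy produced by shocks, so it does not apply to the $p$-system.

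Section 2 explains the mechanism and states a scale-free form of the result. Section 3 collects the equations and the local theory. Section 4 contains the construction.

\section{Idea of the proof of Theorem \ref{thm1}}

We replace $p$ and $S$ by positive variables $q$ and $m$, defined by
\beq\label{qm}
d=\frac{\gamma+1}{\gamma-1},\qquad p=\frac{q^{d+1}}{d+1},\qquad \tau=\frac{m^2q^{1-d}}{d-1}.
\eeq
Then $m$ is a constant multiple of $e^{S/(2\gamma c_v)}$, which differs from the normalization in \cite{C2}. States are written $(u,q,m)$, and the Riemann variables are
\[
s=u+mq,\qquad r=u-mq .
\]

The proofs in \cite{C1,C2} bound $\tau_t=u_x$ from above by means of an invariant domain for gradient variables. In the simplest case, $m$ is constant and $s_x,r_x\le0$ initially. These signs persist while the solution is smooth, so the density of every particle increases. We show that after shocks form, such purely compressive data can lose an arbitrarily large factor in density, at a polynomial cost in amplitude.

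\begin{theorem}\label{thm2}
Let $\vartheta>\gamma(\gamma-\frac12)$. There is a constant $C_*$ such that for every $G\ge1$ there are $x_*,t_*>0$ and a piecewise smooth entropy solution on $\R\times[0,t_*]$ with the following properties.
\begin{itemize}
\item[(i)] At $t=0$ we have $m=1$, the functions $s,r$ are Lipschitz and nonincreasing, $1\le s\le C_*G^\vartheta$ and $-2\le r\le-1$. In particular $\rho\ge d-1$. Moreover $(u,q)=(0,1)$ for $|x|\le x_*$.
\item[(ii)] On the lines $x=\pm x_*$ we have $m=1$, and $s,r$ are Lipschitz in $t$. On $x=-x_*$ they are nondecreasing and $s\le C_*G^\vartheta$. On $x=x_*$ they are nonincreasing and $r\ge-2$.
\item[(iii)] $\rho(x,t_*)\le (d-1)/G$ on some interval in $(-x_*,x_*)$.
\end{itemize}
\end{theorem}

Theorem \ref{thm1} follows by placing a small copy of this flow in the constant state of density $O(1/T)$ left by two rarefactions. The sound speed there is of order $T^{-(\gamma-1)/2}$, so the added waves are small as long as $G^\vartheta\ll T^{(\gamma-1)/2}$.

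In Theorem \ref{thm2}, a strong forward shock first overtakes a compression wave. It runs into thinner and thinner gas and accelerates it to higher and higher velocity, leaving behind an entropy profile that increases to the right. At $x=0$ it reaches the undisturbed gas, which it heats strongly but compresses by less than the factor $d$. During the acceleration it emits a backward rarefaction. This wave is reflected by the entropy profile as a forward rarefaction, which weakens the shock. The pressure at $x=0$ then falls by a large factor, and the hot gas there expands far beyond its original volume. Shock acceleration in a density gradient and the hot thin core of a decaying blast are both classical in physics \cite{Chi,Whi,Sak,ZR}. Our task is to realize them in an exact solution with isentropic compressive data.

We prescribe the forward shock and solve the equations with $-x$ as the evolution variable. This point of view comes from the inverse piston problem \cite{LW,HLZ,CLPZ}; see also \cite{TY}. In this direction the gradient variables $(s_t,r_t)$ have the invariant domain $\{s_t\ge0,\ r_t\ge0\}$, and a solution that enters it can be continued to $x=-\infty$. A decaying shock, however, produces $s_t<0$ and $r_t<0$, and both lead to gradient blowup.

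To deal with this we let the shock vary slowly in $\log|x|$. We absorb the waves with $r_t<0$ in a weak backward shock, and prove that it catches each of them before it breaks. We then prove that the waves with $s_t<0$ change sign as they cross the backward rarefaction. This last step limits the decay rate of the shock and determines the exponents in both theorems.

\section{Basic setup and known results for the Euler equations}

Put $y=-x$, and let $\sigma=mq^{-d}$ be the reciprocal of the Lagrangian sound speed. In a region without shocks $m=m(y)$, and \eqref{euler} becomes
\beq\label{side}
u_y=\sigma m\,q_t,\qquad q_y=\frac{\sigma}{m}\,u_t .
\eeq
The derivatives along forward and backward characteristics are
\[
D_f=\partial_y-\sigma\partial_t,\qquad D_b=\partial_y+\sigma\partial_t .
\]
\emph{Characteristics are always oriented by increasing $y$.} In particular, $t$ decreases along forward characteristics. Set
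\[
a=s_t,\qquad b=r_t,\qquad \mu=-\frac{m_y}{2m},\qquad k=\frac d2\,q^{-d-1}.
\]
From \eqref{side} we get $\sigma_t=k(b-a)$ and
\beq\label{basic}
D_fs=-\mu(s-r),\quad D_br=\mu(s-r),\quad D_fq=q^{-d}b,\quad D_bq=q^{-d}a .
\eeq
Differentiation in $t$ gives the Riccati equations
\beq\label{ric}
D_fa=(\mu+ka)(b-a),\qquad D_bb=(\mu+kb)(a-b).
\eeq
Following Lax \cite{Lax}, we use the integrating factor $\omega=m^{-1/2}q^{-d/2}$. With $A=\omega a$, $B=\omega b$ and $\tilde k=k/\omega$,
\beq\label{AB}
D_fA=\mu B-\tilde kA^2,\qquad D_bB=\mu A-\tilde kB^2 .
\eeq
If a prime denotes $d/dy$ along a curve $t=\chi(y)$, then
\beq\label{curve}
u'+mq'=(\chi'+\sigma)a,\qquad u'-mq'=(\chi'-\sigma)b .
\eeq

Next we recall the jump conditions \cite{CF,Smo}. Across a contact, $u$ and $q$ are continuous. If $(u_0,q_0,m_0)$ is the state ahead of a Lax shock, then the state behind it is
\beq\label{RH}
\big(u_0\pm m_0q_0U(N),\ Nq_0,\ m_0M(N)\big),\qquad N>1,
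\eeq
with the plus sign for a forward shock. Its slope is $|dt/dx|=\sigma_0\Sigma(N)$. With $\Pi=N^{d+1}$,
\[
U=\frac{\Pi-1}{\sqrt{(d+1)(d\Pi+1)}},\qquad M^2=N^{d-1}\frac{\Pi+d}{d\Pi+1},\qquad \Sigma^2=\frac{d+1}{d\Pi+1}.
\]
We have $M>1$. The slope is smaller than $\sigma$ ahead of the shock and larger than $\sigma$ behind it. As $N\to\infty$,
\beq\label{strong}
M\sim\frac{N^{(d-1)/2}}{\sqrt d},\quad U\sim\frac{NM}{\sqrt{d+1}},\quad \frac{NM'}{M}\to\frac{d-1}2,\quad \frac{NU'}{U}\to\frac{d+1}2 .
\eeq
As $z=\log N\to0$,
\beq\label{weak}
E(z):=N-1-U=O(z^3),\quad M=1+O(z^3),\quad \Sigma=1-\tfrac d2z+O(z^2).
\eeq

For a backward shock $t=\chi(y)$, the subscripts $-$ and $+$ denote the traces from $t<\chi$ (ahead) and $t>\chi$ (behind). Its strength is $z=\log(q_+/q_-)$.

\begin{lemma}\label{lemshock}
Suppose $z>0$ is small and $q_\pm,m_\pm$ lie in a fixed compact subset of $(0,\infty)$. Write $|b|=|b_-|+|b_+|$. Then
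\begin{align}
a_--a_+&=O\big(z|a_+|+z|\mu_-|+z^3|b|\big),\label{ja}\\
z'/z&=-\tfrac12(k_-b_-+k_+b_+)+O\big(|a_+|+|\mu_-|+z|b|\big).\label{jz}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{weak}, $\chi'-\sigma_\pm=\pm\frac d2\sigma_\pm z+O(z^2)$. So \eqref{basic} gives
\[
(\log q_\pm)'=q_\pm^{-d-1}a_\pm\pm\big(\tfrac12k_\pm z+O(z^2)\big)(a_\pm-b_\pm).
\]
By \eqref{RH},
\beq\label{sminus}
s_-=u_++m_-q_+-m_-q_-E(z).
\eeq
Differentiating this along the shock and using \eqref{curve}, we obtain
\begin{multline*}
(\chi'+\sigma_+)a_+-(\chi'+\sigma_-)a_-\\
=(m_+-m_-)q_+'-m_-'(q_+-q_-)+\big(m_-q_-E(z)\big)'.
\end{multline*}
Inserting the formulas for $q_\pm'$ gives \eqref{ja}. Subtracting the two formulas for $(\log q_\pm)'$ then gives \eqref{jz}.
\end{proof}

We use the classical local theory for two equations in characteristic form; see \cite{LY}. All data below are Lipschitz, piecewise $C^1$ and constant for large $|t|$.

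\begin{proposition}\label{local}
Let $m(y)$ be given. Prescribe $(u,q)$, with $q>0$, either on a line $y=y_0$, or on a half-line $\{y=y_0,\ t\ge t_0\}$ and on a lower boundary issuing from $(y_0,t_0)$. The lower boundary either has slope $dt/dy<-\sigma$ or is a forward characteristic carrying compatible data.
\begin{itemize}
\item[(i)] System \eqref{side} has a unique Lipschitz, piecewise $C^1$ solution for $y$ slightly larger than $y_0$. It continues as long as $q,1/q,a,b$ stay bounded.
\item[(ii)] The same holds if a weak backward shock issues from a point of $y=y_0$, possibly the endpoint of a noncharacteristic lower boundary. Here $m$ is given ahead of the shock only, and continuation also requires $z$ to stay small and bounded away from zero.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is standard. For (ii) we indicate why the usual iteration applies although $m_+$ is unknown. Straighten the boundaries. Given an iterate, compute $\chi'$ and $m_+=m_-M(e^z)$ from its traces. Then integrate
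\[
D_fu+mD_fq=0,\qquad D_bu-mD_bq=0
\]
with these frozen coefficients. Behind the shock both families run into it, so no boundary condition is needed. Ahead of it only the forward family leaves it. For that family we impose \eqref{sminus}, with the last term taken from the previous iterate. This term has Lipschitz constant $O(z^2)$.

The function $m_+$ enters the equations for $a,b$ only through $\mu_+$. It enters the equations for the difference of two iterates only through $\mu_+$ and through the difference of the two functions $m_+$ multiplied by first derivatives of $q$. All these terms are integrated over a short $y$-interval. Hence, as usual, the iterates contract in $C^0$, and their first derivatives are bounded and piecewise equicontinuous.
\end{proof}

\begin{lemma}\label{lemlin}
Let $\Delta$ be a triangle bounded by two characteristics and by the curve from which they issue. Suppose that in $\Delta$
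\[
D_fv=\mu(w-v)+f_1,\qquad D_bw=\mu(v-w)+f_2,
\]
except on at most one contact, across which $v+w$ and $(v-w)/m$ are continuous. Then
\[
\sup_\Delta(|v|+|w|)\le C\Big(\sup_{\rm base}(|v|+|w|)+\int\sup_t(|f_1|+|f_2|)\,dy\Big),
\]
where $C$ depends only on the total variation of $\log m$.
\end{lemma}

\begin{proof}
Integrate along characteristics and apply Gronwall's inequality to $\sup_t\max(|v|,|w|)$. At the contact this quantity grows at most by the larger of the two ratios of the values of $m$.
\end{proof}

The next lemma is the analogue, for evolution in $y$, of the invariant domains of \cite{C1,C2}.

\begin{lemma}\label{leminv}
In Proposition \ref{local}(i), suppose that $m$ is constant and that $0\le a,b\le H$ in the data. Then the solution exists for all $y\ge y_0$, it satisfies $0\le a,b\le H$, and along forward characteristics
\beq\label{decay}
A\le\Big(\int\tilde k\,dy\Big)^{-1}.
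\eeq
The solution also exists for all $y$, with $a,b\ge0$, if in addition the data have one jump, at which $s$ and $r$ both increase, and are constant near it on each side.
\end{lemma}

\begin{proof}
The square $[0,H]^2$ is invariant for \eqref{ric}. By \eqref{basic}, $0\le D_f(q^{d+1})\le(d+1)H$. So Proposition \ref{local} gives a global solution, and \eqref{AB} gives \eqref{decay}. A jump at $(y_0,t_0)$ is resolved by two centered waves $(t-t_0)/(y-y_0)=\mp\sigma$. In the first, $r$ is constant and $s$ increases with $t$. In the second, $s$ is constant and $r$ increases with $t$. For $y>y_0$ the first part applies.
\end{proof}

\section{Proof of the main theorem}

\subsection{The prescribed shock}
Fix $\kappa$ with
\beq\label{kappa}
0<\kappa<\frac1{2\gamma},\qquad\text{equivalently}\qquad 0<\kappa\,\frac{d+1}2<\frac{d-1}4 .
\eeq
We choose in turn a large $\Lambda=\Lambda(\gamma,\kappa)$, an arbitrary $L\ge1$, and a small $\ve>0$. Write $\jp y=1+y$, and set
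\[
Q=\Lambda^2e^L,\qquad \jp Y=e^{L/\ve},\qquad z_0=\ve^{2/5}.
\]
We choose the origin of time so that the forward shock passes through $(0,0)$. In the cone $|x|\le-t$ the state is $(0,1,1)$.

\emph{The shock for $t\le0$.} For $0\le y\le Y$ let
\[
n(y)=\jp y^{\ve}\Lambda^{y/\jp y},\qquad N(y)=Q/n(y)\ge\Lambda .
\]
The shock is the curve $t=-\varphi(y)$, where $\varphi(0)=0$ and $\varphi'=n^{-d}\Sigma(N)<1$. The state ahead of it is $(n-1,n,1)$. The state behind it is $(u_\ell,Q,m)$, where
\[
u_\ell(y)=n-1+nU(N),\qquad m(y)=M(N).
\]
We extend the state ahead as a constant along each line
\[
t=-\varphi(y_0)-n(y_0)^{-d}(y-y_0),\qquad y\ge y_0 .
\]
Since $\partial t/\partial y_0>0$, this defines a simple wave in $-y\le t\le-\varphi(y)$, with $r=-1$ and $a\ge0$.

Put $\nu(y)=NM'(N)/(2M(N))$. Then
\beq\label{mu}
\mu=\nu\Big(\frac{\ve}{\jp y}+\frac{\log\Lambda}{\jp y^2}\Big)\asymp\bar\mu(y):=\frac\ve{\jp y}+\frac1{\jp y^2}.
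\eeq
From here until the end of Section \ref{sec42}, all constants may depend on $\gamma,\kappa,\Lambda,L$, but not on $\ve$. For large $\Lambda$ we have $du_\ell/dn=1+U-NU'<0$. Hence \eqref{curve} gives
\beq\label{bdry}
a=\frac{|u_\ell'|}{\varphi'-\sigma}\asymp\bar\mu,\qquad b=\frac{|u_\ell'|}{\varphi'+\sigma}\asymp\bar\mu\qquad\text{behind the shock.}
\eeq

\emph{The interaction at the origin.} Define $n_1$ near $1$ by
\[
1-n_1+n_1U(Qe^{z_0}/n_1)=U(Q)-M(Q)\,Q\,U(e^{z_0}).
\]
The left side has negative derivative in $n_1$, and at $n_1=1$ it exceeds the right side by $O(z_0)$. So $1<n_1\le1+Cz_0$. For $t<0$ we place in $x>0$ the centered backward compression wave
\[
s=1,\qquad m=1,\qquad q^d=x/|t|\in[1,n_1^d].
\]
To its right the state is $(1-n_1,n_1,1)$. This wave meets the forward shock at the origin. By the choice of $n_1$, the outgoing waves are a backward shock of strength $z_0$, a contact and a forward shock.

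\emph{The shock for $t\ge0$.} Let
\[
P(\xi)=Q\jp\xi^{-\kappa\ve}\quad(0\le\xi\le Y^2),\qquad V(\xi)=U(P(\xi)).
\]
Continue $P$ smoothly, with $|P'|\le C\ve/\jp\xi$, so that it is constant for $\xi\ge2Y^2$. Then $P\ge2\Lambda$. For $x\ge0$ we prescribe the state $(1-n_1,n_1,1)$ ahead of the forward shock and $q=e^{z_0}P(x)$ behind it. By \eqref{RH}, this determines its path $t=\psi(x)$ and the whole state behind it.

For $0\le y\le Y$, with $P=P(y)$ and $m=m(y)$, define
\begin{gather*}
\alpha=-\kappa P\big(U'(P)+m\big),\qquad \beta=-\kappa P\big(U'(P)-m\big),\\
r_\ell=u_\ell-mQ,\qquad W=V-mP-r_\ell .
\end{gather*}
The numbers $\ve\alpha$ and $\ve\beta$ will be the rates of change of $s$ and $r$ in $\log t$, and $W$ will be the strength of the backward rarefaction. If $y\ge1$, then $n\ge\Lambda^{1/2}\jp y^\ve$. So \eqref{strong} and \eqref{kappa} give
\[
\frac{u_\ell+mQ}{V}\le C_\gamma\, n^{-(d-1)/2}\jp y^{\kappa\ve(d+1)/2}\le C_\gamma\Lambda^{-(d-1)/4}.
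\]
Hence, as $\Lambda\to\infty$, uniformly in $L$, $\ve$ and $1\le y\le Y$,
\[
\frac WV\to1,\qquad \frac\alpha V,\ \frac\beta V\to-\kappa\frac{d+1}2,\qquad \nu\to\frac{d-1}4 .
\]
By \eqref{kappa} we can therefore fix $\Lambda$ so that
\beq\label{key}
\nu W+\alpha\ge c,\quad W\ge c,\quad -\beta\ge c,\quad mP\le\tfrac12V\qquad(1\le y\le Y).
\eeq
We also require $U(N)>N-1$ for $N\ge\Lambda$. Finally, set $g=-\frac d2P^{-d-1}\beta\asymp1$ for $y\ge1$, and $g(y)=g(1)$ for $y<1$.

\subsection{The flow behind the prescribed shock}\label{sec42}
We solve in the direction of increasing $y$, starting from large $x$, where the solution is constant. Let $t=\chi(y)$ be the backward shock from the origin. There are three regions:
\begin{gather*}
\Omega_R=\{x\ge0,\ t\ge\psi(x)\},\qquad \Omega_+=\{y\ge0,\ t\ge\chi(y)\},\\
\Omega_-=\{y\ge0,\ -\varphi(y)\le t\le\chi(y)\}.
\end{gather*}
The entropy variable is $m(y)$ in $\Omega_-$ and $m_+=mM(e^z)$ in $\Omega_+$. Let $\bar q=U(Q)+2QM(Q)$. Fix $\theta\in(0,\frac12)$ such that
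\[
2\theta\le\sigma\le\frac1{2\theta}\qquad\text{whenever } 1\le q\le\bar q,\quad 1\le m\le2M(2Q).
\]

\begin{proposition}\label{main}
For small $\ve$ the solution exists up to $y=Y$. The segment $\{y=Y,\ -\varphi(Y)\le t\le\theta Y\}$ lies in $\Omega_-$, and on it $a,b\ge0$ and $s\le2V(Y)$. At $x=0$, $t=\theta Y$ we have $q=P(Y)+O(z_0)$.
\end{proposition}

The proof is a continuity argument. Label each backward characteristic in $\Omega_+$ by $\lambda=1+t_0$, where $t_0$ is the time at which it leaves $y=0$. Put
\[
J=\frac{\partial t}{\partial\lambda},\qquad \zeta=\frac{\ve g(y)\jp y}{\lambda}.
\]
We will see that $J\approx1-\zeta$, so these characteristics would focus at $\zeta=1$. Assume that the solution exists for $y\le y^*$, where $y^*\le Y$, and that there
\beq\label{H}\tag{H}
\begin{cases}
1\le q\le\bar q,\qquad z>0,\qquad z+\jp y|z'|\le\ve^{3/8},\\
\zeta\le\frac34\ \text{ in }\Omega_+,\qquad \lambda\ge\ve^{-1/100}\ \text{ in }\Omega_+\cap\{y\ge\ve^{-9/10}\}.
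\end{cases}
\eeq
The next three lemmas concern $y\le y^*$ and small $\ve$, and their constants do not depend on $y^*$. By \eqref{H}, $\mu_+=\mu+O(\ve^{9/8}/\jp y)=O(\bar\mu)$. In particular the entropy in $\Omega_R\cup\Omega_+$ has total variation at most $C$.

We write $o(1)$ for a quantity that is smaller than any given positive number once $y$ is large enough and $\ve$ is small enough, the two thresholds being independent of each other. The functions $m,P,V,r_\ell,\alpha,\beta,W,\nu,g$ have derivatives $O(\bar\mu)$. They vary slowly, because
\beq\label{slow}
\int_{y'}^{y}\bar\mu\le\ve\log\frac{\jp y}{\jp{y'}}+\frac1{\jp{y'}} .
\eeq

\begin{lemma}\label{inner}
In $\Omega_R\cup(\Omega_+\cap\{y\le\theta t\})$,
\beq\label{in1}
|a|+|b|\le \frac{C\ve}{\jp t},\qquad (u,q)=(V(t),P(t))+O(z_0).
\eeq
On the ray $y=\theta t$,
\beq\label{in2}
(t+\sigma y)a=\ve(\alpha+o(1)),\qquad (t-\sigma y)b=\ve(\beta+o(1)).
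\eeq
For each fixed $t_1$ we also have $|a|+|b|\le C(t_1)\ve$ in $\Omega_+\cap\{t\le t_1\}$.
\end{lemma}

\begin{proof}
Suppose $|a|+|b|\le C_1\ve/\jp t$ up to some value of $y$. Integrating \eqref{side} at fixed $t$ from the forward shock gives the second part of \eqref{in1}.

Trace the two characteristics through a point $(y_0,t_0)$ back to the forward shock, and call the resulting triangle $\Delta$. Where $x\asymp t$, the state is close to the one just behind the shock, so $\psi'-\sigma\ge c$ there. Hence the forward characteristic meets the shock at some $x\le C\jp{t_0}$. The backward one meets it at some $t\ge ct_0$, because $y_0\le\theta t_0$. Thus $\jp t\asymp\jp{t_0}$ and $|y|\le C\jp{t_0}$ in $\Delta$. On the shock, \eqref{curve} gives
\beq\label{onshock}
a=-\frac{\ve\kappa P\,(U'(P)+m+O(z_0))}{\jp x(\psi'-\sigma)},\quad b=-\frac{\ve\kappa P\,(U'(P)-m+O(z_0))}{\jp x(\psi'+\sigma)}
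\eeq
for $x\le Y^2$, and $|a|+|b|\le C\ve/\jp x$ for all $x$. Lemma \ref{lemlin} and \eqref{ric} now yield
\[
|a|+|b|\le C(\ve+C_1^2\ve^2)/\jp{t_0}.
\]
This improves the assumption if $C_1$ is large and $\ve$ is small, and proves \eqref{in1}. In $\Omega_R$ the argument does not need \eqref{H}, so it also gives existence there. The same argument on triangles of bounded size proves the last assertion of the lemma.

For \eqref{in2}, let $R=y_0=\theta t_0$ and $P_*=P(R)$. Put $m_*=m(R)$ for $y>0$ and $m_*=M(P_*)$ for $y<0$, and let $\sigma_*=m_*P_*^{-d}$. Define $F_1,F_2$ by
\[
F_1\pm m_*F_2=-\frac{\ve\kappa P_*\,(U'(P_*)\pm m_*)}{t\pm\sigma_*y}.
\]
For large $R$ the denominators are at least $cR$ in $\Delta$. The pair $(F_1,F_2)$ is continuous across $y=0$, and it solves \eqref{side} with $(m,\sigma)$ replaced by $(m_*,\sigma_*)$. Therefore, with $m$ the actual entropy variable,
\[
v=a-(F_1+mF_2),\qquad w=b-(F_1-mF_2)
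\]
satisfy the hypotheses of Lemma \ref{lemlin}, and
\[
|f_1|+|f_2|\le C\ve R^{-2}\big(\ve+|m-m_*|+|\sigma-\sigma_*|\big).
\]
For each fixed $\eta>0$ the last factor is $o(1)$ on $|y|\ge\eta R$, by \eqref{slow} and \eqref{in1}. It is bounded elsewhere. So the integral of the sources is $o(1)\ve/R$. On the base of $\Delta$ we have $t=x\psi'(x)(1+o(1))$, and \eqref{onshock} gives $|v|+|w|=o(1)\ve/R$ there. Lemma \ref{lemlin} proves \eqref{in2}.
\end{proof}

\begin{lemma}\label{outer}
In $\Omega_+\cap\{y\ge\theta t\}$,
\begin{gather*}
|a|\le C\ve/\jp y,\qquad |b|\le C\ve/\lambda\le C/\jp y,\qquad \tfrac15\le J\le2,\\
(u,q)=(V(y),P(y))+O(z_0).
\end{gather*}
On the backward shock,
\beq\label{out}
J=1-\zeta+o(1),\quad \jp yk_+b_+=-\frac{\zeta}{1-\zeta}+o(1),\quad 2\sigma_+ya_+=\ve(\alpha+o(1)).
\eeq
\end{lemma}

\begin{proof}
In this region $t\asymp y$, and \eqref{H} gives $\jp y\le C\lambda/\ve$. Suppose that, up to some value of $y$,
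\[
\jp y|a|\le C_1\ve,\qquad \lambda|b|\le C_2\ve,\qquad \tfrac15\le J\le2 .
\]

Follow a forward characteristic from the ray $y=\theta t$. Along it $y$ changes by a bounded factor, and $D_f\lambda=-2\sigma/J$. Hence
\beq\label{intb}
\int|b|\,dy\le CC_2\ve\min\{\log(2+y),\ \log(1/\ve)\}.
\eeq
Since $D_fq=q^{-d}b$ and $D_fu=-m_+D_fq$, this and \eqref{in1} give the estimate on $(u,q)$. The product of $y\bar\mu$ and the minimum in \eqref{intb} is $o(1)$. So, by \eqref{AB}, $A$ changes along the characteristic by at most
\beq\label{dA}
\big(o(1)C_2+CC_1^2\ve\big)\,\ve/\jp y .
\eeq

Along a backward characteristic,
\[
D_bJ=\tilde k\,BJ-kaJ,\qquad D_b(BJ)=\mu_+AJ-ka\,BJ .
\]
By Lemma \ref{inner}, it crosses the ray at $\jp y\asymp\lambda$ with $J=1+O(\ve)$. At that point $(t-\sigma y)/\lambda\to1$ as $\lambda\to\infty$ and $\ve\to0$. After the crossing,
\[
\int|a|\,dy\le CC_1\ve\log(1/\ve),\qquad \int|\mu_+A|J\,dy\le CC_1\ve\bar\mu(\lambda).
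\]
Hence $\lambda|b|\le C'(1+C_1)\ve$ for a fixed $C'$, and we take $C_2=2C'(1+C_1)$. There is then a $y_1$, independent of $C_1$, such that \eqref{in1} and \eqref{dA} give $\jp y|a|\le(C+C_1/2)\ve$ for $y\ge y_1$. For $y\le y_1$ we use the last assertion of Lemma \ref{inner}. A large $C_1$ thus improves the assumed bounds on both $a$ and $b$.

If $y\le\ve^{-9/10}$, then $J-1$, $\zeta$ and $\jp yb$ are all $O(\ve^{1/10})$. Otherwise $\lambda\ge\ve^{-1/100}$. In that case, by \eqref{slow}, the oscillation of $m_+,q,\beta$ on the backward characteristic beyond the ray tends to zero with $\ve$. So \eqref{in2} and the two equations above give
\[
kbJ=-\frac{\ve g}{\lambda}(1+o(1)),\qquad J=1-\zeta+o(1).
\]
Since $\zeta\le\frac34$, the assumed bounds on $J$ are improved in both cases. This also proves the first two formulas in \eqref{out}.

Finally, along a forward characteristic from the ray to the shock, $\sigma$ and $\omega$ change by $o(1)$ and $t+\sigma y$ changes by $o(1)y$. At the shock $\chi(y)=\sigma_+y(1+o(1))$, by \eqref{slow}. So \eqref{in2} and \eqref{dA} give the third formula.
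\end{proof}

The next lemma is the key step. It shows that the solution enters the invariant domain.

\begin{lemma}\label{fan}
In $\Omega_-$ we have $c\bar\mu\le b\le C/\jp y$ and $|a|\le C/\jp y$. Moreover
\begin{align}
&\jp yk_-b_-=1+o(1)\quad\text{on the backward shock},\label{fan1}\\
&a>0\quad\text{wherever $t\le\theta y$ and $y\ge1$}.\label{fan2}
\end{align}
\end{lemma}

\begin{proof}
Suppose that, up to some value of $y$,
\beq\label{boot}
-\ve^{1/3}\le\jp yA\le C_3,\qquad 0\le\jp yB\le C_3 .
\eeq
All backward characteristics of $\Omega_-$ start on the forward shock. The forward characteristics start on one of the two shocks. By \eqref{ja}, \eqref{H} and Lemma \ref{outer},
\beq\label{aminus}
|a_--a_+|\le\ve^{1/9}\bar\mu,\qquad |a_-|\le C\min\{\bar\mu,\ \ve^{3/8}/\jp y\}.
\eeq

\emph{Step 1: barriers.} Since $\mu\le C/\jp y$, equations \eqref{AB} show that $C_3/\jp y$ is a strict upper barrier for $A$ and $B$ when $C_3$ is large. Where $B=c_1\bar\mu$, with $c_1$ small,
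\[
D_bB\ge-C(\ve^{1/3}+c_1^2)\,\bar\mu/\jp y>c_1\bar\mu' .
\]
With \eqref{bdry}, this gives $B\ge c_1\bar\mu$. Consequently, once $A\ge0$ on a forward characteristic, $A$ is positive from then on.

A forward characteristic through a point with $t\ge0$ starts on the backward shock at some $y_s\ge cy$. So \eqref{AB} and \eqref{aminus} give
\beq\label{apos}
|A|\le C\bar\mu\qquad\text{in }\Omega_-\cap\{t\ge0\}.
\eeq

\emph{Step 2: the backward rarefaction is almost centered.} We claim that, for each fixed $\eta>0$,
\beq\label{cent}
\jp ykb=1+o(1)\qquad\text{wherever } r\ge r_\ell(y)+\eta .
\eeq
If the backward characteristic through a point starts at $y_0$, then \eqref{basic} gives
\beq\label{rr}
|r-r_\ell(y)|\le C\int_{y_0}^y\bar\mu .
\eeq
So at the points in \eqref{cent}, by \eqref{slow}, either $\jp{y_0}\le C/\eta$ or $\log(\jp y/\jp{y_0})\ge c\eta/\ve$.

Beyond $y=C\jp{y_0}$ the characteristic lies in $t\ge0$. Let $f=\jp yB$, and let a dot denote $d/d\log\jp y$. By \eqref{AB}, \eqref{boot} and Step 1,
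\[
\dot f=f-\tilde kf^2+\jp y^2\mu A,\qquad -C\ve^{1/3}f\le\jp y^2\mu A\le C(\jp y\bar\mu)^2 .
\]
At $y=C\jp{y_0}$ we have $f\ge c\eta$ in the first case and $f\ge c\ve$ in the second. Hence $c\le f\le C$ after an interval of $\log\jp y$ of length $C+C|\log\eta|$ or $C\log(1/\ve)$, respectively. In both cases the length of the remaining interval tends to infinity as $y\to\infty$ and $\ve\to0$. On a final part of any fixed length, the last term of the equation is $o(1)$, and $\tilde k$ is constant up to $o(1)$ by \eqref{basic} and \eqref{apos}. Positive solutions of the logistic equation converge to its equilibrium, so $\tilde kf=1+o(1)$. This is \eqref{cent}.

On the backward shock, $r_-=r_\ell+W+o(1)$ by Lemma \ref{outer}. Since $W\ge c$, we obtain \eqref{fan1}. On the line $t=\theta y$ we have
\[
\theta y\ge-y_0+2\theta(y-y_0),
\]
so $y_0\ge\theta y/2$. By \eqref{rr}, $r=r_\ell+o(1)$ on that line.

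\emph{Step 3: the sign of $a$.} On forward characteristics from the forward shock, $A>0$. Consider one that leaves the backward shock at $y_s$. It reaches $t=\theta y$ at some $y_e\in[(1+c)y_s,\,Cy_s]$.

First let $y_s$ be large, and suppose that $A\le0$ on $[y_s,y_e]$. Then $\int\tilde kA^2dy=o(1)\bar\mu$ by \eqref{apos}. Let the subscript $s$ denote values at the starting point, and evaluate $\alpha,\nu,W,\bar\mu$ at $y_s$. By \eqref{out} and \eqref{aminus},
\[
A_s=\frac{\omega_s}{2\sigma_sy_s}\,\ve\alpha+o(1)\bar\mu .
\]
On $[y_s,y_e]$ the functions $s$ and $m$ change by $o(1)$, while $r$ goes from $r_\ell+W+o(1)$ to $r_\ell+o(1)$. Consider the initial arc on which $r\ge r_\ell+\eta$. On it $\int m\,dq=\frac12(W-\eta)+o(1)$. By \eqref{basic} and \eqref{cent},
\[
\frac{d\log q}{d\log y}=\frac2d\,ykb=\frac2d+o(1),
\]
so $q^{d/2}/y$ is constant on this arc up to a factor $1+o(1)$. It follows that
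\[
B\,dy=m^{-1/2}q^{d/2}\,dq=(1+o(1))\,\frac{\omega_s}{\sigma_s}\,\frac y{y_s}\;m\,dq .
\]
By \eqref{mu}, $y\mu\ge(1+o(1))\,\nu\,(\ve+c/y_s)$. On the rest of $[y_s,y_e]$ we use only $\mu B>0$. Integrating \eqref{AB}, we get
\[
A(y_e)\ge\frac{\omega_s}{2\sigma_sy_s}\Big(\ve\alpha+\nu\,(W-\eta)\Big(\ve+\frac c{y_s}\Big)\Big)+o(1)\bar\mu .
\]
By \eqref{key}, the right side is at least $(c+o(1))\bar\mu$ if $\eta$ is fixed small. This is a contradiction when $y_s$ exceeds a constant $y_2$. Hence $A(y_e)>0$ for such $y_s$.

If $y_s\le y_2$, the interval $[y_s,\max(1,y_e)]$ has length at least $c$, and $\mu B\ge c$ on it. Since $A_s\ge-C\ve^{3/8}$, the function $A$ is positive at its end. This proves \eqref{fan2}.

Finally, $A$ can be negative only while $\jp y\le C\jp{y_s}$. There $D_fA\ge-\tilde kA^2$ and \eqref{aminus} give $\jp yA\ge-C\ve^{3/8}$. All the bounds in \eqref{boot} are thus improved. They hold near the origin by \eqref{bdry} and \eqref{ja}, so they hold throughout.
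\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Hypothesis \eqref{H} holds for small $y^*$, by Proposition \ref{local} and \eqref{jz}. We show that all of its inequalities improve.

In $\Omega_R\cup\Omega_+$, the bounds on $q$ improve by Lemmas \ref{inner} and \ref{outer}. In $\Omega_-$, by \eqref{basic}, $q$ increases and $s$ decreases along forward characteristics, and $r$ increases along backward ones. The boundary values then give $q\ge\Lambda$ and $2q\le s-r\le\bar q+1$.

By \eqref{jz} and the last two lemmas, $\jp y|z'|\le Cz$. So $z$ stays away from zero on bounded intervals. Evaluate $\lambda$ and $\zeta$ on the backward shock, and put
\[
X=\frac{d\,mP^{-d}\,z\,\jp y}{\lambda}.
\]
Along the shock $\lambda'=(\chi'-\sigma_+)/J$. Again let a dot denote $d/d\log\jp y$. As long as $X\le2$, formulas \eqref{jz}, \eqref{out} and \eqref{fan1} give
\begin{align*}
\frac{\dot z}z&=\frac{2\zeta-1}{2(1-\zeta)}+o(1),&\frac{\dot\lambda}\lambda&=\frac X{2(1-\zeta)}+o(1),\\
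\frac{\dot X}X&=\frac{1-X}{2(1-\zeta)}+o(1),&\frac{\dot\zeta}\zeta&=1-\frac X{2(1-\zeta)}+o(1).
\end{align*}
Fix $y_3$, independent of $\ve$, so that these errors are less than $10^{-3}$ for $y\ge y_3$. On $[0,y_3]$ we have $z\asymp X\asymp z_0$. For $y\ge y_3$ we draw four conclusions.
\begin{itemize}
\item[(a)] $X$ cannot reach $2$. While $X\le0.9$ we have $\dot X\ge0.49X(1-X)$. So $X\ge0.9$ once $y\ge Cz_0^{-1/0.49}$, and in particular once $y\ge\ve^{-5/6}$.
\item[(b)] For $y\le\ve^{-5/6}$ we have $\zeta\le C\ve^{1/6}$. For larger $y$, (a) gives $\dot\zeta<0$ at $\zeta=\frac23$. Hence $\zeta\le\frac23$.
\item[(c)] For $y\ge\ve^{-5/6}$ we have $\dot\lambda\ge0.44\lambda$. Hence $\lambda\ge\ve^{-1/50}$ for $y\ge\frac12\ve^{-9/10}$.
\item[(d)] If $\zeta\le0.4$ then $\dot z<0$. If $\zeta\ge0.4$ then $z\le C\ve X/\zeta\le C\ve$. Hence $z+\jp y|z'|\le Cz_0$, which is much smaller than $\ve^{3/8}$.
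\end{itemize}
At each $y$, the smallest value of $\lambda$ in $\Omega_+$ is attained on the shock. So \eqref{H} is improved. Since $a$ and $b$ are bounded, Proposition \ref{local} continues the solution to $y=Y$.

The segment in the statement lies in $\Omega_-$ because $\chi(Y)\ge2\theta Y$. On it $a,b\ge0$ by Lemma \ref{fan}, so $s$ is largest at $t=\theta Y$. The forward characteristic through that point leaves the backward shock at some $y_s\ge cY$. Hence $s=(V+mP)(Y)+o(1)\le2V(Y)$ there. The last assertion follows from \eqref{in1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Choose $\kappa$ in \eqref{kappa} with $\gamma(1-\kappa)/(2\kappa)\le\vartheta$. This is possible because the left side tends to $\gamma(\gamma-\frac12)$ as $\kappa\to1/(2\gamma)$. Take
\[
L=1+\frac{\log(dG)}{\kappa(d-1)},
\]
and restrict the solution of Proposition \ref{main} to $t\le\theta Y$. It remains to extend it to $y>Y$.

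On $y=Y$, continue the data as constants for $t\ge\theta Y$. For $Y\le y\le Y+1$, continue the forward shock and the simple wave ahead of it, with $n(y)=n(Y)$. Lemma \ref{leminv} gives the solution behind the shock, with $a,b\ge0$ and $s\le2V(Y)$. Let $t_b$ be the time at which the shock is at $y=Y+1$. Near that point the solution is constant on each side of the shock.

For $y>Y+1$ take $m=1$, and use the values of $(u,q)$ on $y=Y+1$ as data. These data satisfy the hypotheses of Lemma \ref{leminv}:
\begin{itemize}
\item For $t<t_b$, we have $u-q=-1$ and $u+q$ is nondecreasing.
\item At $t_b$, both $u+q$ and $u-q$ jump upward, because $U(N)>N-1$.
\item For $t>t_b$, we have $u_t\ge m(Y)|q_t|\ge|q_t|$.
\end{itemize}
So the solution exists for all $y>Y+1$. There $a,b\ge0$ and $1\le s\le2V(Y)$, and $r=-1$ for $t<t_b$. The half-line $\{y=Y+1,\ t>t_b\}$ is a contact.

We now have a piecewise smooth entropy solution on $\R\times(-\infty,\theta Y]$. Read forward in time, its forward shock is born at $t_b$ from a centered compression wave.

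Choose $x_*>Y+1$ with $\psi(x_*)>\theta Y$. Take $t=-x_*$, which is less than $t_b$, as the initial time and $t=\theta Y$ as the final time. Then (i) and (ii) hold, since $s_x=-\sigma a\le0$ in the left wave and
\[
2V(Y)=2U(\Lambda^2e^{(1-\kappa)L})\le C(\gamma,\kappa)\,e^{(1-\kappa)(d+1)L/2}\le C_*G^\vartheta .
\]
At $x=0^+$, $t=\theta Y$, we have $m\to M(Q)$ and $q\to Qe^{-\kappa L}$ as $\ve\to0$. By \eqref{qm} and the formula for $M$,
\[
(d-1)\tau\to M(Q)^2Q^{1-d}e^{\kappa(d-1)L}>\frac1d\,e^{\kappa(d-1)L}>G .
\]
This gives (iii) for small $\ve$. \qed

\subsection{Proof of Theorem \ref{thm1}}
Choose $\vartheta>\gamma(\gamma-\frac12)$ with $\delta\vartheta<(\gamma-1)/2$. Put
\[
h=T^{-1/(d-1)}=T^{-(\gamma-1)/2},\qquad G=(d-1)T^\delta,\qquad x_h=(d-1)(1-h).
\]
Then $hG^\vartheta\to0$ as $T\to\infty$.

\emph{The background flow.} Take the data $q=m=1$, with $u=x/(d-1)$ for $|x|\le x_h$ and $u=\pm(1-h)$ for $\pm x\ge x_h$. Let $\hat q(t)=(1+t)^{-1/(d-1)}$. The solution is
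\[
u=\frac x{d-1},\quad q=\hat q(t)\qquad\text{for } |x|\le(d-1)(\hat q(t)-h),\quad 0\le t\le T-1 .
\]
The left side $\Gamma$ of this triangle is a forward characteristic. To its left is a backward rarefaction wave with $s=h$, in which $r$ increases with $t$ from $h-2$ to $-h$. The right half of the flow is symmetric. In the cone $|x|\le h^d(t-T+1)$ the state is $(0,h,1)$. We continue $\Gamma$ into $t<0$ as a straight characteristic carrying the constant left state.

\emph{Insertion of the compressive flow.} For every $l>0$, the scaling
\[
(u,q,m)(x,t)\mapsto(hu,hq,m)\Big(\frac{x}{h^dl},\frac tl\Big)
\]
preserves entropy solutions and multiplies the density by $h^{d-1}=1/T$. Apply it to the solution of Theorem \ref{thm2} on $|x|\le x_*$, and translate its final time to $T$. Put $\bar x=h^dlx_*$. Take $l$ so small that $\bar x\le x_h/2$ and the rectangle $[-\bar x,\bar x]\times[T-lt_*,T]$ lies in the cone. Replace the background in this rectangle by the scaled solution. The two agree on the bottom side. At time $T$ the density is at most
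\[
\frac{d-1}{GT}=T^{-1-\delta}
\]
on an interval.

On the line $x=-\bar x$ above $\Gamma$, the functions $s$ and $r$ are now Lipschitz and nondecreasing in $t$. Continue them as constants for $t\ge T$. On $\Gamma$ we have $a=0$ from above and $b\ge0$. Lemma \ref{leminv} gives a Lipschitz solution in the whole region $x\le-\bar x$ above $\Gamma$, and we use it in place of the background there. We treat $x\ge\bar x$ in the same way, after the reflection $(x,u)\mapsto(-x,-u)$. The result is a piecewise smooth entropy solution on $\R\times[0,T]$ that satisfies (ii).

\emph{The initial data.} They have $m=1$, and they are unchanged on $|x|\le x_h$. For $x\le-x_h$ we have $r=h-2$, while $s$ is monotone, equals $h$ at $x=-x_h$, is constant near $-\infty$, and satisfies
\[
h\le s\le C_*hG^\vartheta .
\]
So for large $T$ we have $1\le q\le2$ at $t=0$, and the added variation tends to zero.

In the whole left region $r\ge h-2$ and $s\le C_*hG^\vartheta$. Hence $q\le2$, and $\tilde k=\frac d2q^{-1-d/2}\ge c_\gamma$. A forward characteristic from $x=-\bar x$ to a point $(x,0)$ with $x\le-x_h$ covers a $y$-interval of length at least $x_h/2$. So \eqref{decay} gives $|s_x|=\sigma a\le C_\gamma$ at $t=0$. The same bounds hold on the right. This proves (i), and completes the proof of Theorem \ref{thm1}. \qed

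\medskip
Finally, when the forward shock reaches $x=0$, the velocity behind it is $hU(Q)$. Since
\[
U(Q)\ge c\,e^{(d+1)L/2}\ge c\,G^{\gamma/(2\kappa)}\ge c\,G^{\gamma^2},
\]
this proves \eqref{ubig}.

\end{document}
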